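\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newcommand{\principle}[2]{\par\medskip\noindent{\bf #1} {\sl #2}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\NMP}{\Box\mathrm{MP}(\R)}
\newcommand{\rest}{\mathord{\upharpoonright}}
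\newcommand{\cat}{{}^\frown}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fH}{\mathfrak{H}}

\begin{document}
\title{The Necessary Maximality Principle at the first step of the Solovay hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Necessary Maximality Principle of Hamkins says that in every forcing extension, each forceably necessary statement about a real is true. Woodin showed that it implies $\AD^{L(\R)}$ and that it is consistent relative to $\AD_\R+{}$``$\Theta$ is regular''. In this article, I lower the upper bound to $\AD^++\theta_0<\Theta$. This is the first level of the Solovay hierarchy beyond $\AD$ itself, and by Woodin's lower bound it is the least level that can serve. In large cardinal terms, a limit $\lambda$ of Woodin cardinals with a single ${<}\lambda$-strong cardinal below it is enough. The model satisfies a stronger principle: adding a real by forcing never changes the truth of any statement with real parameters. The exact consistency strength remains open.
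\end{abstract}

\section{The Necessary Maximality Principle}

Hamkins \cite{H}, developing an idea of Chalons, proposed as an axiom that whatever can be made permanently true by forcing is true already. A closely related principle was found independently by Stavi and V\"a\"an\"anen \cite{SV}. Write $\Diamond\varphi$ when $\varphi$ holds in some set forcing extension and $\Box\varphi$ when it holds in all of them, and call $\varphi$ {\it forceably necessary} when $\Diamond\Box\varphi$. The strongest of the schemes in \cite{H} is this one:

\principle{Necessary Maximality Principle ($\NMP$).}{In every forcing extension, for every real $z$ of that extension, if $\varphi(z)$ is forceably necessary, then $\varphi(z)$ is true.}

Hamkins determined the strength of the weaker schemes, in which the parameters come from the ground model or are absent. For $\NMP$ he proved closure under sharps and projective absoluteness, and he posed its consistency as a challenge. Welch then derived projective determinacy from it. Woodin improved this to $\AD^{L(\R)}$, and he met the challenge by obtaining a model from the theory $\AD_\R+{}$``$\Theta$ is regular''. These two results of Woodin are reported in \cite{HW}, and they are the best bounds that I know of.\footnote{Woodin's consistency proof is unpublished, and I have not seen it. According to \cite{U}, his model is an extension of a canonical model of $\AD_\R$.}

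The two bounds are far apart, as one sees from the Solovay hierarchy. Recall that $\Theta$ is the supremum of the lengths of the prewellorderings of $\R$, and that $\theta_0$ is the supremum of the lengths of the ordinal definable ones. One obtains $\theta_{\alpha+1}$ by allowing a set of Wadge rank $\theta_\alpha$ as a parameter, and one takes suprema at limits. Over Woodin's strengthening $\AD^+$ of $\AD$ (see \cite{L}), the theories asserting $\theta_\alpha\leq\Theta$ grow in strength with $\alpha$. The bottom one is equiconsistent with $\AD$, the theory $\AD_\R$ appears at level $\omega$, and $\AD_\R+{}$``$\Theta$ is regular'' requires $\Theta=\theta_\Theta$. I will show that level $1$ is enough.

\begin{maintheorem}\label{main}
Assume $\ZF+\AD^++\theta_0<\Theta$. Then there is a countable transitive model of $\ZFC+\NMP$. Indeed, there is one satisfying the Invariance Principle below.
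\end{maintheorem}

The forcing extensions generated by a single real are those given by countably generated complete Boolean algebras. They include the collapse extensions by $\Col(\omega,\lambda)$. The following scheme says that no statement about a real can tell such an extension from the ground model.\footnote{Without parameters, and for collapse forcing only, this property goes back to a question of Hamkins and L\"owe; see \cite{GM}.}

\principle{Invariance Principle.}{For every real $z$ and every countably generated complete Boolean algebra $\B$, the statement $\varphi(z)$ is true if and only if $\B$ forces it.}

\begin{observation}\label{obs}
The Invariance Principle implies $\NMP$.
\end{observation}

\begin{proof}
Suppose that $z$ is a real in a forcing extension $V[G]$, and that $\varphi(z)$ is forceably necessary there. Each instance of the Invariance Principle is a sentence. By applying the principle to these sentences, we see that the whole scheme holds in $V[z]$. Since $V[G]$ is a forcing extension of $V[z]$, the statement $\varphi(z)$ is forceably necessary in $V[z]$. Every poset is absorbed by a collapse, so some $\Col(\omega,\lambda)$ forces $\Box\varphi(z)$ over $V[z]$. By invariance, $\Box\varphi(z)$ holds in $V[z]$, and so $\varphi(z)$ holds in $V[G]$.
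\end{proof}

Let me describe the plan. To a set of reals $A$ and a real $y$, I attach the least model $M_A(y)$ of $\ZFC$ that contains $y$ and is suitably closed under $A$. Adding a generic real to this model amounts to increasing $y$. By determinacy, the theory of $M_A(y)$ with a fixed parameter $z$ is constant on a Turing cone of $y$, and we would be done if the base of the cone always belonged to the model. This is too much to ask, because finding the base takes more than closure under $A$. But there is a way around the difficulty when $A$ is the join of a suitable sequence of sets with Wadge ranks cofinal in $\theta_0$. For each of its reals $z$, the model can then be described afresh as $M_B(y')$, for a different set $B$, and it does contain a base for $B$ and $z$.

Stabilizing the theory of a minimal model on a cone is a familiar device. It is used for the inner model hypothesis in \cite{FWW}, and for the maximality principle for $\omega_1$-preserving forcing in \cite{GL}. The exchange of $A$ for $B$ was suggested to me by the way in which iterates of hod mice interpret their own tail strategies \cite{Sa,SSS}, although the proof makes no use of hod mice.

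\section{Closed Models}

In this section I work in $\ZF+\DC+\AD$. Thus every set of reals has the Baire property, a well-ordered union of meager sets is meager, and there is no $\omega_1$-sequence of distinct reals. By Martin's theorem, every Turing invariant set contains a cone or is disjoint from one.

Reals are elements of $\omega^\omega$, and pairs of reals are coded by reals. The join $\bigoplus_nA_n$ is the set of all $\langle n\rangle\cat u$ with $u\in A_n$. A set $B$ {\it reduces to $A$ by $r$} when $r$ is continuous and $B=r^{-1}[A]$. I identify continuous functions with their real codes.

If $\Q$ is a countable poset, then {\it almost all} filters $G\subseteq\Q$ have a given property when every filter meeting a certain countable family of dense sets has it. This is the usual notion of comeager. For $A\subseteq\R$, let $A^*$ be the set of triples $(\Q,p,\rho)\in\HC$ such that $\Q$ is a poset, $p\in\Q$, $\rho$ is a $\Q$-name, and $\rho_G\in A$ for almost all $G\ni p$. Call $p$ {\it positive} for $\rho$ in this case, and {\it negative} when $\rho_G\notin A$ for almost all $G\ni p$. By the Baire property, a condition that is not positive has a negative extension.

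A countable transitive set $M$ is {\it $A$-closed} when $\langle M,\in,A^*\cap M\rangle$ satisfies $\ZFC$, with the new predicate allowed in the schemes. This is a variant of the notion in Woodin's $\Omega$-logic. By considering the trivial poset, we see that $A\cap M\in M$ for such $M$.

\begin{lemma}\label{exists}
For every $A\subseteq\R$ and every real $y$, there is a smallest $A$-closed model $M_A(y)$ containing $y$. It is $L_\alpha[A^*,y]$, for the least $\alpha$ making this an $A$-closed model containing $y$.
\end{lemma}

\begin{proof}
The structure $L_{\omega_1}[A^*,y]$ satisfies $\ZFC$ with the predicate $A^*$. For the schemes, use the regularity of $\omega_1$. For the power set axiom, use that a well-orderable family of subsets of a countable set is countable. Some countable level is an elementary substructure, so $\alpha$ exists. If $K$ is $A$-closed, contains $y$ and has height $\beta$, then $L_\beta[A^*,y]$ is an inner model of $\langle K,\in,A^*\cap K\rangle$ and is $A$-closed. Hence $\alpha\leq\beta$ and $L_\alpha[A^*,y]\subseteq K$.
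\end{proof}

In particular, $M_A(y)\subseteq M_A(y')$ whenever $y\leq_Ty'$, and $M_A(y\oplus w)=M_A(y)$ whenever $w\in M_A(y)$.

\begin{lemma}\label{wadge}
If $M$ is $A$-closed and $B$ reduces to $A$ by some $r\in M$, then $M$ is $B$-closed. Consequently, if $y$ computes reductions of $A$ and $B$ to each other, then $M_A(y)=M_B(y)$.
\end{lemma}

\begin{proof}
Given $(\Q,p,\rho)\in M$, let $\rho'\in M$ be the canonical name for $r(\rho)$, or for $\emptyset$ if $\rho$ is not a real. Almost all filters are $M$-generic, so $(\Q,p,\rho)\in B^*$ if and only if $(\Q,p,\rho')\in A^*$. Thus $B^*\cap M$ is definable over $\langle M,\in,A^*\cap M\rangle$.
\end{proof}

\begin{lemma}\label{force}
If $M$ is $A$-closed and $\Q\in M$, then $M[G]$ is $A$-closed for almost all $G\subseteq\Q$. If $M=M_A(y)$ and $\Q$ is a countably generated complete Boolean algebra in $M$, then for almost all $G$ there is a real $c$ with $M[G]=M_A(y\oplus c)$.
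\end{lemma}

\begin{proof}
Let $\dot\P,\dot p,\dot\rho\in M$ be $\Q$-names for a poset, a condition in it and a $\dot\P$-name. Let $\rho'\in M$ be the $\Q*\dot\P$-name corresponding to $\dot\rho$. I claim that for almost all $G$,
$$(\dot\P_G,\dot p_G,\dot\rho_G)\in A^*\iff\exists q\in G\ \ (\Q*\dot\P,(q,\dot p),\rho')\in A^*.$$
A dense subset of $\Q*\dot\P$ projects to a dense subset of $\dot\P_G$ for almost all $G$. So if a condition $(q,\dot p')$ is positive for $\rho'$, then $\dot p'_G$ is positive for $\dot\rho_G$ for almost all $G\ni q$, and likewise for negative conditions. This gives the implication from right to left. For the converse, there are densely many $q$ such that $(q,\dot p)$ is either positive or has a negative extension of the form $(q,\dot p')$. Almost every $G$ contains such a $q$, and in the second case the left side fails.

There are only countably many triples of names to consider. So for almost all $G$, the predicate $A^*\cap M[G]$ is definable in the generic extension of $\langle M,\in,A^*\cap M\rangle$, and therefore $M[G]$ is $A$-closed.

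For the second assertion, let $c$ record which of the generators lie in $G$. Then $M[G]$ is $A$-closed and contains $y\oplus c$, so it includes $M_A(y\oplus c)$. Conversely, $M_A(y\oplus c)$ includes $M$, and it can recover $G$ from $\Q$ and $c$.
\end{proof}

I will also need to compute these models from inside other models. Suppose that $K$ is a transitive model of enough of $\ZFC$, and that $X$ is a definition of a set of reals, with parameters in $K$. Working in $K$, let $X^*$ be the set of $(\Q,p,\rho)\in\HC$ such that $p\Vdash\rho\in X$, where $X$ is reinterpreted in the extension. Let $m_X(y)$ be the least countable level $L_\alpha[X^*,y]$ that contains $y$ and satisfies $\ZFC$ with the predicate $X^*$, if there is one.

\begin{lemma}\label{inside}
Suppose that $K$ has only countably many reals, and that $X$ defines $A\cap K'$ in every extension $K'$ of $K$ by a poset countable in $K$. Let $y\in K$. Then $m_X(y)$ exists in $K$ just in case $M_A(y)\in\HC^K$, and in that case $m_X(y)=M_A(y)$.
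\end{lemma}

\begin{proof}
Almost all filters on such a poset are $K$-generic. So a condition forcing $\rho\in X$ is positive, and a condition forcing $\rho\notin X$ is negative. Hence $X^*=A^*\cap\HC^K$, and Lemma \ref{exists} applies.
\end{proof}

Finally, say that $b$ is an {\it $(A,z)$-base} when $z\leq_Tb$ and, for every $y\geq_Tb$, the models $M_A(y)$ and $M_A(b)$ satisfy the same statements about $z$ in the language of set theory. By Martin's theorem, an $(A,z)$-base always exists. Note that both this notion and the function $y\mapsto M_A(y)$ are definable over $\langle\HC,\in,A\rangle$.

\section{Consistency of the Necessary Maximality Principle}

Assume now the hypothesis of the Main Theorem. The sets of Wadge rank less than $\theta_0$ are exactly those ordinal definable from a real. If $A$ has Wadge rank $\theta_0$, then $L(A,\R)$ still satisfies the hypothesis, and it also satisfies $\DC$ and $V=L(\mathcal{P}(\R))$. So I may assume these as well.

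The proof draws on four known results. For the first, a {\it self-justifying system} is a countable family $\tau$ of sets of reals, closed under complements, such that each member of $\tau$ has a scale whose prewellorderings all belong to $\tau$. This first fact is the only use of $\theta_0<\Theta$.

\begin{fact}[Martin, Woodin; see {\cite[\S3]{J}} and {\cite[Chapter 4]{W}}]\label{sjs}
Under the present assumptions, there is a self-justifying system $\cA$, each of whose members is ordinal definable from a real, such that every set ordinal definable from a real reduces to a member of $\cA$.
\end{fact}

\begin{fact}[Moschovakis {\cite[Chapter 6]{M}}]\label{period}
Assume $\ZF+\DC+\AD$. From trees on $\omega\times\mathrm{Ord}$ projecting to a set $A$ and to its complement, one can define, uniformly, a sequence of trees whose $n$th term projects to the set defined by the $n$th formula of second order arithmetic with a predicate for $A$.
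\end{fact}

\noindent This is the usual propagation of scales by the second periodicity theorem, starting with the scales given by leftmost branches. No choices are made in it.

\begin{fact}[Woodin {\cite[\S5]{KW}}]\label{woodin}
Assume $\ZF+\DC+\AD$, and let $U$ be a set of ordinals. For a Turing cone of $x$, the ordinal $\omega_2^{L[U,x]}$ is a Woodin cardinal in $\HOD_U^{L[U,x]}$.
\end{fact}

The last fact is a theorem of $\ZFC$. Given a Woodin cardinal $\delta$, call $\gamma$ {\it suitable} when it has cofinality greater than $\delta$ and $V_\gamma\prec_{\Sigma_n}V$, where $n$ is a fixed number large enough for the arguments below. Iteration trees are as in \cite{N}; in particular, their extenders have inaccessible strength.

\begin{fact}[Neeman {\cite[\S7]{N}}; Martin and Steel \cite{MS}, see {\cite[\S2]{N}}]\label{trees}
Let $N$ be a countable transitive model of enough of $\ZFC$.
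\begin{enumerate}
\item Suppose that $\bar\delta$ is Woodin in $N$, that $\kappa<\bar\delta$, and that finite iteration trees on $N$ produce well-founded models. For every real $w$ there is an iteration tree of length $\omega$ on $N$, with critical points above $\kappa$, such that for every cofinal well-founded branch $a$, the real $w$ lies in a generic extension of the limit model $N_a$ by $\Col(\omega,j_a(\bar\delta))$.
\item Suppose that $\pi:N\to V_\gamma$ is elementary, with $\gamma$ suitable. Then finite iteration trees on $N$ produce well-founded models, and every iteration tree of length $\omega$ on $N$ has a cofinal branch $a$ with an elementary $\sigma:N_a\to V_\gamma$ such that $\sigma\circ j_a=\pi$.
\end{enumerate}
\end{fact}

Fix a system $\cA$ as in Fact \ref{sjs}, enumerate it without repetitions as $\langle A_n\mid n<\omega\rangle$, and let $\Lambda=\bigoplus_nA_n$. Fix a real from which every $A_n$ is ordinal definable. From now on, ``OD'' means ordinal definable from this real. The sets $A_n$ are OD one at a time, but the sequence is not.

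\begin{theorem}\label{cone}
There is a real $x_0$ such that whenever $x_0\leq_Ty\leq_Ty'$, the models $M_\Lambda(y)$ and $M_\Lambda(y')$ satisfy the same statements about every real in $M_\Lambda(y)$.
\end{theorem}

\begin{proof}
The proof goes through five lemmas. The first concerns hulls which may omit part of a collapsed ordinal. It says that any real can be made generic over such a hull without changing its subsets of that ordinal.

\begin{sublemma}\label{absorb}
Work in $\ZFC$. Let $\delta$ be Woodin, let $\eta<\delta$, let $\gamma$ be suitable, and let $G\subseteq\Col(\omega,\eta)$ be $V$-generic. Suppose that in $V[G]$ we have a real $w$, a countable transitive $N$ and an elementary $\pi:N\to V_\gamma$ with $\pi(\bar\eta)=\eta$ and $\pi(\bar\delta)=\delta$. Then in $V[G]$ there are a countable transitive $N'$ and an elementary $k:N\to N'$ such that:
\begin{enumerate}
\item $N$ and $N'$ have the same $V_{\bar\eta+\omega}$, and $k$ is the identity on it;
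\item $w\in N'[h]$ for some $N'$-generic $h\subseteq\Col(\omega,k(\bar\delta))$;
\item there is $\sigma:N'\to V[G]$ preserving bounded formulas, with $\sigma\circ k=\pi$.
\end{enumerate}
\end{sublemma}

\begin{proof}
In $V[G]$, take a countable elementary substructure of $\langle V_\gamma[G],\in,V_\gamma\rangle$ containing $G$ and the range of $\pi$. Its transitive collapse has the form $N_1[G]$, and if $\pi_1$ is the inverse of the collapse, then $e=\pi_1^{-1}\circ\pi$ is an elementary embedding of $N$ into $N_1$. A tree on $N$ with critical points above $\bar\eta$ is copied by $e$ to a tree on $N_1$ with critical points above $\eta$. Since the forcing is small, the copy lifts to a tree on $N_1[G]$, to which Fact \ref{trees}(2) applies in $V[G]$. In particular, the finite stages of such trees on $N$ are well-founded, which is all that the construction in Fact \ref{trees}(1) requires.

Let $\cT$ be the tree on $N$ given by Fact \ref{trees}(1) for $w$, with critical points above $\bar\eta+\omega$. Fact \ref{trees}(2), applied to its lifted copy, provides a branch $a$ whose limit model embeds into $V_\gamma[G]$ over $\pi_1$. Let $N'=N_a$ and $k=j_a$, and let $\sigma$ be the copy map followed by this embedding. The existence of $\sigma$ shows that $N'$ is well-founded, and the three clauses follow.
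\end{proof}

Returning to our model of determinacy, I now attach a structure with a Woodin cardinal to each self-justifying system $\tau\supseteq\cA$ of OD sets and each real $z$. The construction will refer to $\tau$, but not to $\cA$.

List $\tau$ as $\langle D_\xi\mid\xi<\eta\rangle$ in the canonical order of the OD sets, so that $\eta$ is a countable ordinal. Let $\xi^c$ be the index of the complement of $D_\xi$, and let $W$ be the set of pairs $(\zeta,\xi)$ such that $D_\zeta$ reduces to $D_\xi$. If $D_\zeta$ is a prewellordering and $u$ is in its field, let $\psi_\zeta(u)$ be $1$ plus the rank of $u$; in all other cases, let $\psi_\zeta(u)=0$. For $q\in\eta^n$ and $f\in\eta^\omega$, put
$$T_{\xi,q}=\bigl\{\,(u\rest n,\langle\psi_{q(i)}(u)\mid i<n\rangle)\mid u\in D_\xi\,\bigr\},\qquad T_{\xi,f}=\bigcup_nT_{\xi,f\rest n}.$$
The projection $p[T_{\xi,f}]$ of this tree is the set $\cl_f(D_\xi)$ of limits of those convergent sequences from $D_\xi$ along which each $\psi_{f(i)}$ is eventually constant. So we have the following form of Woodin's condensation property for self-justifying systems:
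\begin{equation}\label{sound}
\text{if $f$ lists the prewellorderings of a scale on $D_\xi$, then }\cl_f(D_\xi)=D_\xi.
\end{equation}

I identify a generic filter on $\Col(\omega,\eta)$ with its surjection $G:\omega\to\eta$, and I write $D_G=\bigoplus_nD_{G(n)}$. By (\ref{sound}), we have $p[T_{\xi,G}]=D_\xi$ for all $\xi<\eta$, which gives trees for $D_G$ and its complement. Let $\langle S^G_n\mid n<\omega\rangle$ be the trees obtained from these by Fact \ref{period}, and let
$$\dot S=\{\,(q,n,s)\mid s\in S^G_n\text{ for almost all }G\supseteq q\,\}.$$
Let $U$ be the canonical set of ordinals coding $z$, $\eta$, $W$, the map $\xi\mapsto\xi^c$, the family $\langle T_{\xi,q}\rangle$ and $\dot S$.

For a real $x$, put $H=\HOD_U^{L[U,x]}$ and $\delta=\omega_2^{L[U,x]}$. By Fact \ref{woodin}, for $x$ in a cone, $\delta$ is Woodin in $H$ and $\eta<\delta$. I consider only such $x$. Note that $\delta$ is countable, and that an inner model of $\ZFC$ has only countably many subsets of $\delta$. So generic filters for the posets of size at most $\delta$ are available in $V$. Let $\gamma$ be the least ordinal suitable in $H$ with $U\in V_\gamma^H$, let $<$ be the canonical well-order of $H$, and define
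$$\fH(\tau,z,x)=\langle V_\gamma^H,\in,<,U,\delta\rangle.$$
This structure belongs to $H$ and has definable Skolem functions. It is OD from $\tau$, $z$ and the Turing degree of $x$, uniformly.

In a generic extension of $H[G]$, let $X_\xi$ be the projection of $T_{\xi,G}$ as computed there, and let $X=\bigoplus_nX_{G(n)}$. By a {\it further extension} I mean an extension by forcing of size at most $\delta$.

\begin{sublemma}\label{correct}
For almost all $G$, every further extension $K$ of $H[G]$ satisfies
$$\langle\HC^K,\in,D_G\cap K\rangle\prec\langle\HC,\in,D_G\rangle.$$
Moreover, $\Col(\omega,\eta)$ forces the following over $\fH(\tau,z,x)$.
\begin{enumerate}
\item[(a)] In every further extension, each real lies in $X_\xi\cup X_{\xi^c}$, for every $\xi<\eta$.
\item[(b)] For each $(\zeta,\xi)\in W$ there is a continuous $r$ such that $X_\zeta=r^{-1}[X_\xi]$ in every further extension.
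\item[(c)] There is a real $b\geq_Tz$ such that in every further extension, for every real $v\geq_Tb$, the models $m_X(v)$ and $m_X(b)$ exist and satisfy the same statements about $z$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Fix $n$ and $s$. By the Baire property, almost every $G$ is such that $s\in S_n^G$ if and only if $(q,n,s)\in\dot S$ for some $q\subseteq G$. There are only well-orderably many pairs $(n,s)$, so almost every $G$ has this property for all of them at once, and is $H$-generic. For such $G$, the trees $S_n^G$ lie in $H[G]$. If an existential statement of second order arithmetic about $D_G$ and a real of $K$ is true, then the tree for its matrix has a corresponding branch. By the absoluteness of well-foundedness, it has one in $K$. This verifies the Tarski--Vaught criterion, and elementarity for $\HC$ follows by coding.

Keep such a $G$ fixed. In every further extension $K$ we have $X_\xi=D_\xi\cap K$, which gives (a). If $D_\zeta$ reduces to $D_\xi$, then by elementarity there is a reduction in $H[G]$, which gives (b). Also by elementarity, $H[G]$ contains a $(D_G,z)$-base $b$, and $M_{D_G}(v)\in\HC^K$ for all reals $v\in K$. So (c) follows from Lemma \ref{inside}. Since (a), (b) and (c) hold for almost all $G$, they are forced.
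\end{proof}

Suppose now that $N$ is the transitive collapse of the Skolem hull in $\fH(\tau,z,x)$ of some subset of $\eta$, and that $\pi$ is the inverse of the collapse. Let $\bar\eta$ and $\bar\delta$ be the preimages of $\eta$ and $\delta$. If $N'$ is an elementary extension of $N$, let $T^{N'}_{\xi,f}$ be the union of its versions of the sets $T_{\xi,f\rest n}$; here $f$ need not belong to $N'$. The next lemma extends Lemma \ref{absorb} to all the reals of $V$.

\begin{sublemma}\label{iterate}
For every real $w$ there are a countable transitive $N'$ and an elementary $k:N\to N'$ satisfying clauses 1 and 2 of Lemma \ref{absorb}, such that
\begin{equation}\label{incl}
p[T^{N'}_{\xi,f}]\subseteq\cl_{\pi\circ f}(D_{\pi(\xi)})\qquad\text{for all $\xi<\bar\eta$ and all $f\in\bar\eta^{\,\omega}$.}
\end{equation}
\end{sublemma}

\begin{proof}
Fix $G$ as in Lemma \ref{correct}. Let $N^+$ be the collapse of the Skolem hull of all of $\eta$, and let $\pi^+$ be the inverse of this collapse. Both belong to $H$, the model $N^+$ is countable in $H[G]$, and $\pi^+$ is the identity on $\eta+1$. Consider the following assertion $\Psi$:
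\begin{quote}
For every countable transitive $N_0$, every elementary $e:N_0\to N^+$ and every real $w$, there are $N'$ and $k:N_0\to N'$ satisfying clauses 1 and 2 of Lemma \ref{absorb}, and satisfying (\ref{incl}) with $e$ in place of $\pi$.
\end{quote}
This is a first order assertion about $N^+$ and $G$ in $\langle\HC,\in,D_G\rangle$. The point is that the sets $\cl_f(D_\xi)$ can be described by quantifying over sequences of reals and referring to the relations $D_\zeta$, without mention of the ordinal values of the norms.

Let $N_0$, $e$ and $w$ be given in $H[G]$. Apply Lemma \ref{absorb} over $H$ to $\pi^+\circ e$, obtaining $N'$, $k$ and $\sigma$ in $H[G]$. For $\xi<\bar\eta$ and $q\in\bar\eta^{<\omega}$, the map $\sigma$ sends $T^{N'}_{\xi,q}$ to $T_{e(\xi),e\circ q}$. So for any $f\in\bar\eta^{\,\omega}$ in $V$, it carries branches of $T^{N'}_{\xi,f}$ to branches of $T_{e(\xi),e\circ f}$ with the same real coordinate. Thus (\ref{incl}) holds in $V$, and by elementarity also in $\HC^{H[G]}$. This proves $\Psi$ in $\HC^{H[G]}$. By elementarity once more, $\Psi$ holds in $V$, where we may apply it to $N$ and $e=(\pi^+)^{-1}\circ\pi$.
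\end{proof}

The next step is to place such a hull $N$ inside $M_\Lambda(y)$. The structure $\fH(\tau,z,x)$ is far more complicated than $\Lambda$. But averaging over $\tau$ and $x$ makes each single bit of its theory an OD function of $z$, and this is where we profit from working at $\theta_0$.

\begin{sublemma}\label{hull}
There is a real $x_0$ with the following property. Whenever $y\geq_Tx_0$ and $z$ is a real in $M_\Lambda(y)$, there are $\tau$ and $x$ such that $M_\Lambda(y)$ contains the collapse $N$ of the Skolem hull in $\fH(\tau,z,x)$ of the indices of the sets $A_n$. Moreover, $N$ is countable in $M_\Lambda(y)$, and this model contains the sequence $\langle\xi_n\mid n<\omega\rangle$ of collapsed indices, so that $D_{\pi(\xi_n)}=A_n$.
\end{sublemma}

\begin{proof}
For a real $d$, consider the OD sets that reduce to a member of $\cA$ by a function recursive in $d$. Let $\tau_d$ be the union of all self-justifying systems contained in this countable family. Then $\tau_d$ is itself a self-justifying system, and it includes $\cA$.

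Suppose that $\cA'$ is any other countable family of OD sets to whose members all OD sets reduce, and define $\tau'_d$ from it in the same way. If $d$ computes a reduction of each member of $\cA$ to a member of $\cA'$, and vice versa, then $\tau_d=\tau'_d$. So up to agreement on a cone, the function $d\mapsto\tau_d$ does not depend on $\cA$.

For each formula $\varphi(v_0,\dots,v_{m-1})$, let $C_\varphi$ be the set of reals $z$ such that for a cone of $d$, for a cone of $x$, the structure $\fH(\tau_d,z,x)$ satisfies $\varphi$ at the indices of $A_0,\dots,A_{m-1}$ in $\tau_d$. By the previous paragraph, $C_\varphi$ is definable from these finitely many OD sets and the fixed real. It is therefore OD, and so it reduces to $\Lambda$. Let $x_0$ code a sequence of reductions, one for each $\varphi$.

If $y\geq_Tx_0$ and $z\in M_\Lambda(y)$, then the theory $t=\{\varphi\mid z\in C_\varphi\}$ belongs to $M_\Lambda(y)$, because $\Lambda\cap M_\Lambda(y)$ does. Using Martin's theorem and intersecting countably many cones, we may choose first $d$ and then $x$ so that $t$ is exactly the theory of the indices of the $A_n$ in $\fH(\tau_d,z,x)$. The term model of $t$ is then isomorphic to the hull in question. In particular it is well-founded, and $M_\Lambda(y)$ can form its transitive collapse.
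\end{proof}

\begin{sublemma}\label{exchange}
Suppose that $y\geq_Tx_0$ and that $z$ is a real in $M=M_\Lambda(y)$. Then there is a set $B\subseteq\R$ such that $M$ contains reductions of $B$ and $\Lambda$ to each other, and also contains a $(B,z)$-base.
\end{sublemma}

\begin{proof}
Take $N$, $\pi$ and $\langle\xi_n\rangle$ from Lemma \ref{hull}. For each $\zeta<\bar\eta$, the set $D_{\pi(\zeta)}$ is OD and so reduces to some $A_n$. By elementarity, $(\zeta,\xi_n)\in W^N$ for this $n$. Also by elementarity, (a), (b) and (c) are forced over $N$.

Work for a moment in $M$, where $N$ is countable. Choose an $N$-generic $g:\omega\to\bar\eta$, and choose $b\in N[g]$ witnessing (c). For each $\zeta<\bar\eta$, choose $n(\zeta)$ with $(\zeta,\xi_{n(\zeta)})\in W^N$, and choose $r_\zeta\in N[g]$ witnessing (b) for this pair. When $\zeta=\xi_n$, take $n(\zeta)=n$ and let $r_\zeta$ be the identity. Now define, in $V$,
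$$B=\bigoplus_m\ r_{g(m)}^{-1}[A_{n(g(m))}].$$
Our choices give a reduction of $B$ to $\Lambda$ in $M$. They also give a reduction of $\Lambda$ to $B$ in $M$, because $A_n$ is the $m$th summand of $B$ whenever $g(m)=\xi_n$.

It remains to see that $b$ is a $(B,z)$-base. Let $v\geq_Tb$ be any real of $V$. Apply Lemma \ref{iterate} to a real coding both $g$ and $v$, obtaining $k:N\to N'$ and a generic extension $K=N'[h]$ containing $g$ and $v$. Since $N$ and $N'$ have the same $V_{\bar\eta+\omega}$, the function $g$ is $N'$-generic, and $k$ lifts to an elementary embedding of $N[g]$ into $N'[g]$. The lift fixes reals, so (a), (b) and (c) hold in $N'[g]$ with the same witnesses $r_\zeta$ and $b$. By the intermediate model theorem, $K$ is an extension of $N'[g]$ by forcing of size at most $k(\bar\delta)$. The same is true of every extension $K'$ of $K$ by a poset countable in $K$.

Consider the sets $X_\zeta$ of such a $K'$. The function $\pi\circ g$ lists every member of $\cA$, and hence it lists a scale on each $A_n$. So by (\ref{incl}) and (\ref{sound}),
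$$X_{\xi_n}\subseteq\cl_{\pi\circ g}(A_n)=A_n\qquad\text{for every $n$.}$$
This applies to the complement of $A_n$ as well, since that also belongs to $\cA$. By (a), we conclude that $X_{\xi_n}=A_n\cap K'$. By (b), it follows that $X_\zeta=r_\zeta^{-1}[A_{n(\zeta)}]\cap K'$ for every $\zeta<\bar\eta$. In other words, $X$ defines $B\cap K'$ in $K'$.

Lemma \ref{inside} therefore applies to $K$ and $B$. By (c), the models $m_X(v)$ and $m_X(b)$ exist in $K$ and agree about $z$. These models are $M_B(v)$ and $M_B(b)$, as required.
\end{proof}

The theorem now follows quickly. Suppose that $x_0\leq_Ty\leq_Ty'$ and that $z$ is a real in $M_\Lambda(y)$. Take $B$ from Lemma \ref{exchange}, and let $w\in M_\Lambda(y)$ compute the two reductions and the base. By Lemma \ref{wadge},
$$M_\Lambda(y)=M_\Lambda(y\oplus w)=M_B(y\oplus w),\qquad M_\Lambda(y')=M_\Lambda(y'\oplus w)=M_B(y'\oplus w).$$
Both $y\oplus w$ and $y'\oplus w$ compute the base, so the two models satisfy the same statements about $z$.
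\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $M=M_\Lambda(x_0)$, a countable transitive model of $\ZFC$. Suppose that $\B$ is a countably generated complete Boolean algebra in $M$. By Lemma \ref{force}, for almost all $G\subseteq\B$ the extension $M[G]$ has the form $M_\Lambda(x_0\oplus c)$. By Theorem \ref{cone}, it agrees with $M$ on all statements about reals of $M$. Every nonzero element of $\B$ lies in such a $G$, so $\B$ forces each such statement that is true in $M$, and none that is false there. Thus $M$ satisfies the Invariance Principle, and by Observation \ref{obs} it satisfies $\NMP$.
\end{proof}

\section{The Strength of the Necessary Maximality Principle}

The Main Theorem translates directly into the language of large cardinals.

\begin{corollary}
Assume $\ZFC$. If $\lambda$ is a limit of Woodin cardinals and some $\kappa<\lambda$ is ${<}\lambda$-strong, then there is a transitive model of $\ZFC+\NMP$.
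\end{corollary}

\begin{proof}
By a theorem of Woodin (see \cite{St}), the derived model at such a $\lambda$ satisfies $\AD^++\theta_0<\Theta$. So the Main Theorem provides a countable transitive model of $\ZFC+\NMP$ in a forcing extension. The existence of such a model is a $\Sigma^1_2$ assertion, and hence it is true in $V$ by Shoenfield's theorem.
\end{proof}

Combining the Main Theorem with the earlier lower bound, we can locate the principle between two consecutive levels of the Solovay hierarchy.

\begin{corollary}
The theory $\ZF+\AD^++\theta_0<\Theta$ proves the consistency of $\ZFC+\NMP$, and the latter theory proves the consistency of $\ZF+\AD^+$.
\end{corollary}

\begin{proof}
The first assertion is the Main Theorem. For the second, $\NMP$ implies $\AD^{L(\R)}$ by the result of Woodin reported in \cite{HW}, and then $L(\R)$ satisfies $\AD^+$. Since $\NMP$ also implies that every set has a sharp \cite{H}, some initial segment of $L(\R)$ is a set model of $\ZF+\AD^+$.
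\end{proof}

Assuming that these theories are consistent, the incompleteness theorem gives two conclusions. First, the hypothesis $\theta_0<\Theta$ cannot be removed from the Main Theorem. Second, $\NMP$ does not prove that there is a model of $\AD^++\theta_0<\Theta$, much less one of $\AD_\R$. So no core model induction from $\NMP$ can reach even that far.

What I have not obtained is an equiconsistency, and by the last corollary the Solovay hierarchy is too coarse to supply one. The proof used only a single Woodin cardinal above the collapse that enumerates the self-justifying system. Since such systems can be obtained by collapsing past a strong cardinal, this suggests a candidate, though I have proved neither direction.

\begin{question}
What is the exact consistency strength of $\NMP$? Is it that of a strong cardinal with a Woodin cardinal above it?
\end{question}

It would also be good to know whether the extra invariance of the model comes at any cost.

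\begin{question}
Does $\NMP$ have the same consistency strength as the Invariance Principle?
\end{question}

Finally, the model $M_\Lambda(x_0)$ has no inaccessible cardinal $\kappa$, since its $V_\kappa$ would be a smaller $\Lambda$-closed model containing $x_0$. So the construction leaves open Usuba's question \cite{U} of whether $\NMP$ is compatible with a supercompact cardinal. To adapt the method to that problem, one would need a canonical way of assigning to each Turing degree a closed model with supercompact cardinals.

\end{document}
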